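# Universality of the third-order phase transition for the spectral radius of random matrices with independent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that all eigenvalues of a large non-Hermitian matrix with independent entries lie in a disk of radius $R$. The entries are real ($\beta=1$) or complex ($\beta=2$) and sub-Gaussian, and they have either a smooth density or an arbitrarily small Gaussian component. The eigenvalues of such a matrix do not form a Coulomb gas. We prove that the excess free energy nevertheless behaves as $\frac{2\beta}{3}(1-R)^3$ when $R\uparrow1$. Both the order of the pulled-to-pushed transition and its amplitude are therefore universal, although the free energy itself is not.

## 1. Introduction

A system of repelling particles does not feel a wall placed outside its equilibrium support. Once the wall enters the support, the free energy increases, and in many models the increase is cubic in the penetration depth. This pulled-to-pushed transition was computed for Gaussian Hermitian matrices by Dean and Majumdar [1] and for the planar jellium by Cunden, Mezzadri and Vivo [2]; see the review [3]. Cunden, Facchi, Ligabò and Vivo [4] proved it for radial Coulomb gases in every dimension. Screened and Riesz interactions were treated later [5, 6].

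The authors of [4] asked which ingredients the transition really needs. They suggested that generic models, with different large deviation functions, might share one critical exponent. All the results just mentioned start from an explicit energy of the particle positions, which reduces the problem to potential theory. A sharper test is a model with no such energy.

We consider the basic example: $X/\sqrt N$, where $X$ is an $N\times N$ matrix with independent, identically distributed entries. Its spectral radius tends to $1$ [7, 8, 9], and its Gumbel fluctuations are universal [10]. Large deviations at speed $N^2$ are classical for Gaussian entries [2, 11], and Han [12] has recently studied large deviations of the spectral radius for sub-Gaussian entries. We know of no published determination of the critical behaviour for non-Gaussian entries. One obstacle is that the eigenvalues of a non-normal matrix are unstable, so concentration inequalities do not apply to them.

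We determine this behaviour, including the constant. The proof removes eigenvalues one at a time by a partial Schur decomposition. This tool goes back to [13], and it was applied to matrices with a Gaussian component in [14]. Two further ideas allow us to repeat the step a number of times proportional to $N$. An interpolation inequality finds an eigenvalue with a small Jacobian, and a resolvent computation shows how each removal changes the cost of the next. The reverse heat flow of [15] then eliminates the Gaussian component.

Section 2 recalls the Gaussian example. Section 3 defines the model and states the main result, and Section 4 proves the main estimate. Section 5 gives an example with a non-universal free energy, and Section 6 lists open problems.

## 2. The third-order phase transition in the Ginibre ensemble

Write $\varrho(A)$ for the spectral radius of $A$. For standard complex Gaussian entries, Kostlan's theorem [16] gives
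$$\Pr\{\varrho(X/\sqrt N)\le R\}=\prod_{j=0}^{N-1}\Pr\{\Gamma_{N-j}\le NR^2\},\tag{1}$$
where $\Gamma_m$ is a gamma variable of shape $m$. For $R\le1$ the product decays at speed $N^2$ with rate [2]
$$F_{\rm GinUE}(R)=\tfrac14(4R^2-R^4-4\log R-3)\sim\tfrac43(1-R)^3 .\tag{2}$$

Put $R=1-\varepsilon$ and
$$a_j=2\varepsilon-j/N .$$
To leading order, the $j$th factor in (1) is $\exp(-Na_j^2/2)$ as long as $a_j>0$, and these exponents add up to $-\frac43N^2\varepsilon^3$. Formula (1) fails for other entry laws. We will show that the $j$th removal of an eigenvalue still costs $\beta Na_j^2/4$.

## 3. Large deviations and third-order phase transition for independent entries

### 3.1. Definition of the model

Let $\mathbb K=\mathbb R$ if $\beta=1$ and $\mathbb K=\mathbb C$ if $\beta=2$. A $\mathbb K$-valued variable $\xi$ is *$K$-standard* if
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad \mathbb Ee^{|\xi|^2/K^2}\le2 .$$
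Let $\mathsf g$ be a centred Gaussian variable in $\mathbb K$ with $\mathbb E|\mathsf g|^2=1$, rotation invariant if $\beta=2$, and independent of everything else. The entries of $X$ are independent copies of a variable $x$.

**Assumptions A.** The variable $x$ is $K$-standard for some $K$, and one of the following holds.

- **(G)** $x$ has the law of $x'+\sigma\mathsf g$ for some random variable $x'$ and some $\sigma>0$.
- **(S)** $x$ has a density $e^{-U}$ on $\mathbb K$, where $U$ is smooth and each of its derivatives of order at least two is bounded.

No symmetry, convexity or closeness to the Gaussian law is required.

### 3.2. Thermodynamic limit and main result

Let $F^+(R)$ and $F^-(R)$ be the upper and lower limits, as $N\to\infty$, of
$$-\frac1{N^2}\log\Pr\{\varrho(X/\sqrt N)\le R\}.$$

> **Main result.**
>
> (i) There are absolute constants $\alpha,C>0$ with the following property. Let $\varepsilon\le\varepsilon_0(K)$, $t=\varepsilon^\alpha$ and $x=\sqrt{1-t}\,\xi+\sqrt t\,\mathsf g$, where $\xi$ is $K$-standard. Then
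> $$\Big|F^\pm(1-\varepsilon)-\frac{2\beta}3\varepsilon^3\Big|\le C\varepsilon^{3+1/100}.$$
>
> (ii) Under Assumptions A, $F^\pm(R)=0$ for $R\ge1$, and
> $$F^\pm(R)\sim\frac{2\beta}{3}(1-R)^3\qquad\text{as }R\uparrow1.\tag{3}$$

We first deduce (ii) from (i). For $R>1$ the probability tends to one [7], and the case $R=1$ follows from (3) by monotonicity. Under (G), $x$ has the form required in (i) for every small $t$, with $K$ bounded. This gives (3).

Assume (S), and put $p=e^{-U}$ and $\mathcal L=\Delta/(2\beta)$. The operator $e^{t\mathcal L}$ is convolution with the law of $\sqrt t\,\mathsf g$. Fix an integer $M\ge4/\alpha$ and set
$$q=\sum_{i<M}\frac{(-t\mathcal L)^ip}{i!}.$$
This function has mass $1$, mean $0$ and second moment $1-t$. Derivatives of $p$ of order $l$ are bounded by $C(1+|x|)^lp$, so $q/p=1+O(\sqrt t)$ on $\{|x|\le t^{-1/4}\}$.

Replace $q$ by $p$ outside that ball. Restore the mass, mean and second moment by adding $p\,1_{|x|\le1}$ times a quadratic polynomial with coefficients $O(t^M)$. The resulting density $q_t$ satisfies
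$$p/2\le q_t\le2p,\qquad |q_t-q|\le Ct^M(1+|x|)^Cp .$$
Hence (i) applies to $p_t=e^{t\mathcal L}q_t$, with $K$ independent of $t$.

Since $\nabla^2U$ is bounded, $p(x+y)\le p(x)\exp(C(1+|x|)|y|+C|y|^2)$, and Jensen's inequality gives $e^{t\mathcal L}p\ge e^{-Ct}p$. Also
$$e^{t\mathcal L}q-p=\int_0^t\frac{(-u)^{M-1}}{(M-1)!}\,e^{u\mathcal L}\mathcal L^Mp\,du .$$
It follows that $r=p_t/p$ satisfies
$$r\ge\tfrac14,\qquad |r-1|\le Ct^M(1+|x|)^Ce^{Ct|x|^2}.$$
Thus $\int r^mp=1+O(\varepsilon^4)$ for every fixed real $m$.

Let $\pi$ and $\pi_t$ be the probabilities of an event under the entry densities $p$ and $p_t$. For fixed $m>1$, Hölder's inequality gives
$$\pi\le\pi_t^{1-1/m}e^{CN^2\varepsilon^4},\qquad \pi_t\le\pi^{1-1/m}e^{CN^2\varepsilon^4}.$$
Letting $N\to\infty$, then $\varepsilon\to0$, then $m\to\infty$ proves (3).

**Remarks.** The transition is of third order in the sense of the expansion (3). We do not prove that $F^+=F^-$ at fixed $R<1$. In the complex case we do not assume $\mathbb Ex^2=0$.

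## 4. Free energy for matrices with a Gaussian component

We now prove (i). Write
$$X/\sqrt N=B+W,\qquad B=\sqrt{s/N}\,(\xi_{ab}),\qquad s=1-t .$$
The matrix $W$ has independent entries distributed as $\sqrt{t/N}\,\mathsf g$. We call a matrix of any shape with such entries *white*. Set
$$R=1-\varepsilon,\qquad\kappa=\varepsilon^{1/100},\qquad\delta=\varepsilon^{1/4},\qquad\eta_j^2=t^2\max(a_j,0).$$

Throughout, $\varepsilon$ is small and fixed, and $N$ is large depending on $\varepsilon$ and the law of $\xi$. The symbol $\tilde O(Y)$ denotes a quantity bounded by $t^{-C}Y$ with $C$ absolute. Only finitely many such exponents occur. We choose $\alpha$ so small that $t^{-C}\le\kappa^{-1/2}$ for all of them.

We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, also on subspaces, and $|M|^2=M^*M$. Put
$$\mathcal A=\{1-t/2\le|z|^2\le1\},\qquad\mathcal A_R=\{\,||z|-R|\le\varepsilon^2\},$$
$$T_z(M)=\operatorname{Tr}(|z-M|^2+\kappa^2)^{-1}.$$
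The average over the circle $|z|=R+\varepsilon^2$ is denoted by $\langle\cdot\rangle$.

The symbol $B_j$ always denotes the compression of $B$ to a subspace of codimension $j\le3N\varepsilon$, and $n=N-j$. If $M'$ is a compression of $M$ of codimension $j$, interlacing of singular values gives
$$|\operatorname{Tr}f(|z-M|^2)-\operatorname{Tr}f(|z-M'|^2)|\le j\sup f\tag{4}$$
for every nonnegative nonincreasing $f$.

### 4.1. Removing an eigenvalue

Let $A=B_j+W$, with $W$ white of size $n$. Its eigenvalues are almost surely simple. We use invariant subspaces $V$ of dimension $d=1$, and also $d=2$ when $\beta=1$.

Write $V=\operatorname{ran}Q$, where $Q$ is an $n\times d$ isometry, so that $AQ=QZ$. Let $A'$ and $B_{j+d}$ be the compressions of $A$ and $B_j$ to $V^\perp$. The spectrum of $A$ is the union of those of $Z$ and $A'$. For $f\ge0$ invariant under changes of orthonormal bases, the partial Schur formula [13, 14] reads
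$$\mathbb E\sum_Vf(Z,A')=c_d\int dZ\int dQ\;\gamma(QZ-B_jQ)\,\mathbb E\big[J(Z,A')^\beta f(Z,A')\big].\tag{5}$$
On the right, $A'=B_{j+d}+W'$ with $W'$ white. The measure $dZ$ is Lebesgue measure on $\mathbb K^{d\times d}$, $dQ$ is surface measure, and $\gamma$ is the density of a white $n\times d$ matrix. The constant $c_d>0$ depends only on $d$ and $\beta$. Finally, $J=\prod|\lambda-\lambda'|$, the product running over the eigenvalues $\lambda$ of $Z$ and $\lambda'$ of $A'$.

Indeed, (5) is the Kac–Rice formula for the zeros of the section $V\mapsto P_{V^\perp}A|_V$ over the Grassmannian. The derivative at a zero is $Y\mapsto A'Y-YZ$, and for fixed $V$ the blocks of $A$ are independent.

We rewrite the weight in (5). Put
$$\mathcal S\Phi=\Phi Z-B_j\Phi,\qquad \mathcal N=\mathcal S^*\mathcal S+\eta_j^2 .$$
When $\mathcal N$ is invertible, define
$$\Phi=\mathcal N^{-1}(\mathcal S^*\Omega+\eta_j\Omega'),$$
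where $\Omega,\Omega'$ are independent white $n\times d$ matrices. Then $\Phi$ is Gaussian with covariance $(t/N)\mathcal N^{-1}$. Its density $g$ satisfies
$$\gamma(QZ-B_jQ)=e^{\beta dN\eta_j^2/2t}(\det\mathcal N)^{-\beta/2}g(Q).\tag{6}$$
The covariance of $\mathcal S\Phi-\Omega$ is $(t/N)\eta_j^2(\mathcal S\mathcal S^*+\eta_j^2)^{-1}$. Therefore
$$\|\mathcal S\Phi-\Omega\|_{\rm HS}\ \text{ has the law of }\ \eta_j\|\Phi\|_{\rm HS}.\tag{7}$$
In the polar decomposition $\Phi=QP$,
$$d\Phi=w(P)(\det P)^{\beta n}\,dQ\,dP,\tag{8}$$
where $w$ is positive, continuous and independent of $n$.

### 4.2. The non-Gaussian part

For an $N\times N$ matrix $\tilde B$ write $G_z=(z-\tilde B)^{-1}$. Call $\tilde B$ *regular* if the following hold.

- **(R1)** $\|\tilde B\|\le3$, and $\|G_z\|\le64/(t^2|z|)$ for $|z|^2\ge1-t/2$.
- **(R2)** The normalised trace of each product of at most five factors $G_z,G_z^*$, with points in $\mathcal A$, is within $\varepsilon^2$ of its value for a circular element of variance $s$.
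- **(R3)** For $|\lambda|\le1$, $N^{-1}T_\lambda(\tilde B)$ is within $\varepsilon^2$ of the positive solution $\tau$ of
$$|\lambda|^2=s+1/\tau-\kappa^2(1+s\tau)^2.\tag{9}$$

The matrix $B$ is regular with probability tending to one. The Bai–Yin theorem [7] states that $\limsup_N\|B^m\|\le(m+1)s^{m/2}$ for each $m$. Together with submultiplicativity and $\sqrt s/|z|\le1-t/4$, it gives (R1) by a Neumann series. The same series and the convergence of $*$-moments give (R2). Equation (9) is the equation for the limiting singular value law of $\lambda-B$ [8].

The moments of a circular element count non-crossing pairings [17]. For a word with two or four alternating blocks, a pairing is determined by the numbers of pairs joining adjacent blocks. Summing the geometric series gives the limits
$$\operatorname{tr}G_aG_b^*\to\frac1{a\bar b-s},\qquad
\operatorname{tr}G_aG_b^*G_cG_e^*\to\frac{ac\,\bar b\bar e}{(a\bar b-s)(c\bar b-s)(c\bar e-s)(a\bar e-s)}.\tag{10}$$

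At speed $N^2$ we must also allow irregular $B$. For this we need a truncated logarithm. The function
$$\psi_j(y)=\log(1+\eta_j^2/y)-\frac{\eta_j^2}{y+\kappa^2}$$
is nonnegative and nonincreasing, because $\eta_j\le\kappa$. Define
$$h_j(y)=\frac{\eta_j^2}{y+\kappa^2}+\psi_j(\max(y,t^{10})).\tag{11}$$
Then $h_j(y)\le\log(1+\eta_j^2/y)$, with equality for $y\ge t^{10}$. The second term of (11) is $\tilde O(\varepsilon\kappa^2)$.

**Lemma 1.** *With probability at least $1-e^{-2N^2\varepsilon^3}$, the following hold.*

(a) *$\|B\|\le N$ and $B=\tilde B+L+E$, with $\tilde B$ regular, $\operatorname{rank}L\le N\delta^2$ and $\|E\|\le\delta$.*

(b) *For all $j\le2N\varepsilon$,*
$$\langle\operatorname{tr}h_j(|z-B|^2)\rangle\ge\eta_j^2/t+2\varepsilon a_j-a_j^2/2-\varepsilon^{9/4}.$$

*Proof.* Let $\ell=\varepsilon^{-1/10}$. Call the array $(\xi_{ab})$ tame if
$$\sum|\xi_{ab}|^21_{|\xi_{ab}|>\ell}\le8K^2N^2\varepsilon^3 .$$
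By the exponential Markov inequality, this fails with probability at most $e^{-3N^2\varepsilon^3}$. Tameness implies $\|B\|\le N$.

Tame arrays with regular $B$ have probability at least $1/2$. By concentration in Hamming distance [18], our array differs from one of them in at most $CN^2\varepsilon^{3/2}$ entries, outside probability $e^{-3N^2\varepsilon^3}$. Then
$$\operatorname{tr}|B-\tilde B|^2\le C\ell^2\varepsilon^{3/2}+CK^2\varepsilon^3\le\delta^4 .$$
Splitting the singular values of $B-\tilde B$ at $\delta$ proves (a).

For (b) we argue as in [19]. The derivative of the even function $y\mapsto h_j(y^2)$ has total variation at most $C\varepsilon\kappa^{-3}$. So $\langle\operatorname{Tr}h_j(|z-B|^2)\rangle$ is a difference of two convex functions of the array, each with Lipschitz constant $C\varepsilon\kappa^{-3}$.

Apply Talagrand's convex concentration inequality [18] to the entries truncated at $\ell$, and use tameness. Outside probability $Ce^{-3N^2\varepsilon^3}$, the left side of (b) is within $C\varepsilon\kappa^{-3}\ell\varepsilon^{3/2}=o(\varepsilon^{9/4})$ of a constant. We identify the constant by evaluating at a regular $B$. There $h_j$ equals the logarithm on the spectrum of $|z-B|^2$, and (10) gives
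$$\operatorname{tr}|G_z|^2=t^{-1}+2\varepsilon t^{-2}+\tilde O(\varepsilon^2),\qquad\operatorname{tr}|G_z|^4=t^{-4}+\tilde O(\varepsilon)\tag{12}$$
for $z\in\mathcal A_R$. Expand the logarithm to second order and take a union bound over $j$. ∎

### 4.3. The effect of one removal

Let
$$\mathsf P(\theta)=\frac{1-s^2}{|e^{i\theta}-s|^2}$$
be the Poisson kernel. Its mean is $1$.

**Lemma 2.** *Let $B$ satisfy Lemma 1(a), and fix a compression $B_j$. There is a set $\mathcal T$ of $n\times d$ matrices, containing a white $\Omega$ with probability at least $1-e^{-cN\varepsilon}$, with the following property.*

*Let $\Omega\in\mathcal T$, let $Q$ be an isometry, and let the eigenvalues $\lambda_i$ of $Z$ have a common modulus, at most $1$. If $\|QZ-B_jQ-\Omega\|\le\delta$, then for $z\in\mathcal A_R$*
$$T_z(B_j)-T_z(B_{j+d})=t^{-2}\sum_{i=1}^d\mathsf P(\arg z-\arg\lambda_i)+\tilde O(\kappa^2).\tag{13}$$
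*If moreover $Z$ is normal, then for $z\in\mathcal A$*
$$Q^*G_zQ=(z-sZ)^{-1}+\tilde O(\delta^{1/2}).\tag{14}$$

*Proof.* Extend $B_j$ by zero to an operator $\hat B$ on $\mathbb K^N$, and complexify. Then $\hat B=\tilde B+\hat L+E$ with $\operatorname{rank}\hat L\le2N\delta^2$. Let $\Pi$ be the orthogonal projection onto the range of $\hat L$. Put
$$\hat{\mathcal G}_z=\begin{pmatrix}-i\kappa&z-\hat B\\(z-\hat B)^*&-i\kappa\end{pmatrix}^{-1},$$
and define $\tilde{\mathcal G}_z$ in the same way from $\tilde B$. We have $\operatorname{Tr}\hat{\mathcal G}_z=2i\kappa T_z(\hat B)$. The resolvent identity gives
$$\operatorname{tr}|\hat{\mathcal G}_z-\tilde{\mathcal G}_z|^2\le C\delta^2\kappa^{-4}.\tag{15}$$

Let $\mathcal T$ be the set on which
$$\Omega^*Y\Omega=t\,(\operatorname{tr}Y)\,I_d+\tilde O(\delta^2)\tag{16}$$
for all products $Y$ of at most seven factors. The allowed factors are $\Pi$, the $G_z$ with $z\in\mathcal A$, the blocks of $\kappa\hat{\mathcal G}_z$ and $\kappa\tilde{\mathcal G}_z$ with $|z|\le1$, and their adjoints.

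Each such $Y$ has norm $\tilde O(1)$, and compressing it to the space of $B_j$ changes $\operatorname{tr}Y$ by $\tilde O(\varepsilon)$. Concentration of Gaussian quadratic forms bounds the failure probability for one $Y$ by $Ce^{-cN\delta^4}$. A net in the spectral parameters, of size independent of $N$, gives the stated probability.

After a unitary change of basis in $\mathbb C^d$, which preserves (16), $Z$ is upper triangular. Let $u_i$ and $\omega_i$ be the columns of $Q$ and $\Omega$.

*Step 1: $\lambda_1\in\mathcal A$.* With $S=\lambda_1-\hat B$,
$$\kappa^2\omega_1^*(SS^*+\kappa^2)^{-1}\omega_1=\min_u\big(|Su-\omega_1|^2+\kappa^2|u|^2\big)\le\delta^2+\kappa^2 .$$
By (15), (16) and (R3), the solution of (9) satisfies $t\tau\le5/4$. Hence
$$|\lambda_1|^2\ge s+4t/5-C\kappa^2/t^2\ge1-t/2 .$$

*Step 2: the vectors $u_i$.* Write $G_i=G_{\lambda_i}$. The hypothesis gives
$$u_1=G_1\omega_1+G_1y_1+\tilde O(\delta),\qquad y_1=\hat Lu_1\in\operatorname{ran}\Pi,\qquad|y_1|\le C.$$
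By (16), $|\Pi G_1^*G_1\omega_1|=\tilde O(\delta)$. Taking norms and using (10),
$$1=\frac t{|\lambda_1|^2-s}+|G_1y_1|^2+\tilde O(\delta).$$
The first term on the right is at least $1$. So $1-|\lambda_1|=\tilde O(\delta)$ and $|G_1y_1|=\tilde O(\delta^{1/2})$.

If $d=2$, then likewise
$$u_2=G_2\omega_2+G_2v+\tilde O(\delta),\qquad v=y_2-Z_{12}u_1,\qquad y_2\in\operatorname{ran}\Pi,\qquad|v|\le C.$$
Since $|\Pi u_1|\le1/2$, both $|y_2|$ and $|Z_{12}|$ are bounded. By (16) and the formula for $u_1$, the inner product of $G_2v$ and $G_2\omega_2$ is $\tilde O(\delta)$. Taking norms gives $|G_2v|=\tilde O(\delta^{1/2})$. In all cases,
$$u_i=G_i\omega_i+\tilde O(\delta^{1/2}).\tag{17}$$

*Step 3: replacing $\hat B$ by $\tilde B$.* With $\mathbf Q=Q\oplus Q$, the Schur complement formula shows that the left side of (13) equals
$$(2i\kappa)^{-1}\operatorname{Tr}\big[(\mathbf Q^*\hat{\mathcal G}_z\mathbf Q)^{-1}\mathbf Q^*\hat{\mathcal G}_z^2\mathbf Q\big].$$
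By (15)–(17), both $(\hat{\mathcal G}_z-\tilde{\mathcal G}_z)\mathbf Q$ and $(\hat{\mathcal G}_z-\tilde{\mathcal G}_z)^*\mathbf Q$ have norm $\tilde O(\delta^{1/2}\kappa^{-2})$. Also $\operatorname{Im}\mathbf Q^*\tilde{\mathcal G}_z\mathbf Q\ge c\kappa$.

Up to an error $\tilde O(\delta^{1/2}\kappa^{-7})\le\kappa^2$, the left side of (13) therefore equals $T_z(\tilde B)-T_z(\tilde B')$. Here $\tilde B'$ is the compression of $\tilde B$ to $(\operatorname{ran}Q)^\perp$.

*Step 4: computation.* Let $Y$ be a product of at most three factors $G_z,G_z^*$. By (16) and (17), up to $\tilde O(\delta^{1/2})$ the matrix $Q^*YQ$ is diagonal, with entries
$$[Y]=t\operatorname{tr}(G_i^*YG_i).$$
We evaluate these using (10) and $G_zG_\lambda=(G_\lambda-G_z)/(z-\lambda)$. At $|\lambda|=1$ the limiting value of $[G_z]$ is $1/(z-s\lambda)$. This proves (14), and it shows that $(Q^*G_zQ)^{-1}$ is bounded. Hence
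$$G_z'=(z-\tilde B')^{-1}=G_z-G_zQ(Q^*G_zQ)^{-1}Q^*G_z\tag{18}$$
has norm $\tilde O(1)$. By (4),
$$T_z(\tilde B)-T_z(\tilde B')=\|G_z\|_{\rm HS}^2-\|G'_z\|_{\rm HS}^2+\tilde O(\kappa^2).$$
By (18), each $\lambda_i$ contributes to this difference the amount
$$2\operatorname{Re}\frac{[G_zG_z^*G_z]}{[G_z]}-\frac{[G_z^*G_z]\,[G_zG_z^*]}{|[G_z]|^2}.$$
At a cost $\tilde O(\delta)$ we may take $|z|=|\lambda_i|=1$, and by rotation $\lambda_i=1$. With $b=1/(z-s)$, the limiting values are
$$[G_z]=b,\qquad[G_z^*G_z]=(1+s)|b|^2,\qquad[G_zG_z^*]=\frac{|b|^2}t,\qquad[G_zG_z^*G_z]=\frac{(1+s)b|b|^2}t .$$
The contribution is thus $(1+s)|b|^2/t=t^{-2}\mathsf P(\arg z)$. ∎

### 4.4. Upper bound on the probability

The next lemma selects the eigenvalue to be removed.

**Lemma 3.** *Let $A$ be an $n\times n$ matrix with characteristic polynomial $\chi$, simple eigenvalues and $\varrho(A)\le R$. Put $D(z)=\det(|z-B_j|^2+\eta_j^2)$. If*
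$$2\le\Lambda\le\langle\operatorname{Tr}\log(1+\eta_j^2|z-B_j|^{-2})\rangle,$$
*then some eigenvalue $\lambda$ of $A$ satisfies*
$$|\chi'(\lambda)|\le2n\varepsilon^{-2}e^{-\Lambda/2}D(\lambda)^{1/2}.\tag{19}$$

*Proof.* By Jensen's formula,
$$\langle\log|\chi|\rangle=n\log(R+\varepsilon^2)\le\langle\log|\det(z-B_j)|\rangle .$$
So $D(z)\ge e^\Lambda|\chi(z)|^2$ at some point $z$ of the circle.

Let $\mathbf m(z)$ be the vector of maximal minors of the $2n\times n$ matrix obtained by stacking $z-B_j$ on $\eta_jI$. By the Cauchy–Binet formula, $D=|\mathbf m|^2$. One minor is monic of degree $n$, and the others have smaller degree. Lagrange interpolation gives
$$\frac{\mathbf m(z)}{\chi(z)}=\mathbf e+\sum_\lambda\frac{\mathbf m(\lambda)}{\chi'(\lambda)(z-\lambda)},\qquad|\mathbf e|=1 .$$
Take norms and use $|z-\lambda|\ge\varepsilon^2$. ∎

Fix $B$ satisfying Lemma 1, and let $k=\lfloor2N\varepsilon(1-\kappa)\rfloor$. Define
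$$\pi(B_j)=\Pr\{\varrho(B_j+W)\le R,\ \|B_j+W\|\le N\},$$
$$\Theta(B_j)=\langle T_z(B)-T_z(B_j)\rangle-j/t^2 .$$
We prove by downward induction on $j\le k+1$ that every compression satisfies
$$\log\pi(B_j)\le-\frac{\beta N}4\sum_{i=j}^{k-1}a_i^2+(k+1-j)\big(N\varepsilon^2\kappa+2\varepsilon\,\Theta(B_j)_+\big).\tag{20}$$
This is trivial for $j\ge k$, so let $j<k$.

Take $\Lambda=\langle\operatorname{Tr}h_j(|z-B_j|^2)\rangle$. Most singular values of $z-B_j$ are bounded, so $\Lambda\ge cN\eta_j^2\ge2$. Lemma 1(b), (11) and (4) give
$$\Lambda-N\eta_j^2/t\ge Na_j^2/2-2\varepsilon\,\Theta(B_j)_+-\tilde O(N\varepsilon^2\kappa^2).\tag{21}$$

On the event defining $\pi(B_j)$, choose $\lambda$ as in Lemma 3. Let $V$ be its eigenline, or the real invariant plane of $\lambda,\bar\lambda$ if $\beta=1$ and $\lambda\notin\mathbb R$. Then $\|Z\|\le N$, and $A'$ again has spectral radius at most $R$ and norm at most $N$.

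If $d=1$, then $J=|\chi'(\lambda)|$ and $\det\mathcal N=D(\lambda)$. So (19) gives
$$J^\beta(\det\mathcal N)^{-\beta/2}\le N^Ce^{-\beta\Lambda/2}.$$

If $d=2$, then $\mathcal S$ is unitarily equivalent to a block triangular operator with diagonal blocks $\lambda-B_j$ and $\bar\lambda-B_j$. Computing the Gram determinant $\det\mathcal N$ one block of columns at a time gives $\det\mathcal N\ge D(\lambda)D(\bar\lambda)=D(\lambda)^2$.

In this case $J=|\chi'(\lambda)|^2/|\operatorname{disc}Z|$, and also $J\le4^N$. Take the geometric mean of the two resulting bounds on $J$, with weights $1-1/N$ and $1/N$. Since $e^{-\Lambda}D(\lambda)\ge e^{-C_\varepsilon N}$, we obtain
$$J(\det\mathcal N)^{-1/2}\le N^Ce^{-\Lambda}|\operatorname{disc}Z|^{-1+1/N}.$$
The last factor has integral at most $N^C$ over $\|Z\|\le N$, because $\operatorname{disc}Z=(Z_{11}-Z_{22})^2+4Z_{12}Z_{21}$.

Insert these bounds and (6) into (5). Since $\|\mathcal S\|\le2N$, the density $g(QP)$ varies by a bounded factor on $\|P-I\|\le N^{-4}$. By (8),
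$$\pi(B_j)\le N^C\max_d\Big\{e^{-\frac{\beta d}2(\Lambda-N\eta_j^2/t)}\sup_Z\mathbb E\big[\pi(B_{j+d});\ \|P-I\|\le N^{-4}\big]\Big\}.\tag{22}$$
Here $\Phi=QP$ is the Gaussian matrix of Section 4.1. The supremum is over $\|Z\|\le N$ with eigenvalues of a common modulus, at most $R$.

The covariance of $\Phi$ is at most $t/(N\eta_j^2)\le1/(2Nt\varepsilon\kappa)$. So $\|\Phi\|_{\rm HS}$ is within $1$ of its mean, outside probability $e^{-cNt\varepsilon\kappa}$. There are two cases.

- If this mean exceeds $3$, the event in (22) has probability at most $e^{-cNt\varepsilon\kappa}$.
- Otherwise (7) gives $\|\mathcal S\Phi-\Omega\|\le4\eta_j$ outside that probability, and Lemma 2 applies whenever $\Omega\in\mathcal T$.

Thus, on the event in (22), $\Theta(B_{j+d})-\Theta(B_j)=\tilde O(\kappa^2)$ apart from a set of probability $e^{-c'Nt\varepsilon\kappa}$. On that set the difference is at most $4\kappa^{-2}$, by (4).

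The exceptional set increases the bound (20) for $B_{j+d}$ by at most $20N\varepsilon^2\kappa^{-2}$. This is much smaller than $Nt\varepsilon\kappa$, so its contribution to (22) is negligible. Substituting (21) into (22) now proves (20), since the term $N\varepsilon^2\kappa$ absorbs all errors $\tilde O(N\varepsilon^2\kappa^2)$.

At $j=0$ we have $\Theta=0$, so
$$\log\pi(B)\le-\tfrac{2\beta}3N^2\varepsilon^3(1-C\kappa).$$
The exceptional set of Lemma 1 is negligible, because $2\beta/3<2$. So is the event $\|X/\sqrt N\|>N$, whose probability is at most $e^{-cN^3}$. This proves the required lower bound on $F^-$.

### 4.5. Lower bound on the probability

We place about $2N\varepsilon$ eigenvalues just inside the wall. The following lemma confines the others. Its first step uses the second moment of the characteristic polynomial, as in [9].

**Lemma 4.** *Fix $t$ and $1/2<r_0<r$. Suppose that $\|B_j\|\le3$, $\varrho(B_j)<r_0$, and $t\operatorname{tr}|z-B_j|^{-2}\le1$ on $|z|=r_0$. Then*
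$$\Pr\{\varrho(B_j+W)\le r\}\ge e^{-O(N\log N)}.$$

*Proof.* Expand the determinant in the entries of $W$, and let $e_m$ denote the elementary symmetric functions of the eigenvalues. On $|z|=r_0$,
$$\frac{\mathbb E|\det(z-B_j-W)|^2}{|\det(z-B_j)|^2}=\sum_{m=0}^nm!\,(t/N)^me_m(|z-B_j|^{-2})\le n+1 .$$
By Jensen's formula, the eigenvalues of $B_j+W$ satisfy $\mathbb E\sum\log_+(|\lambda|/r_0)\le\frac12\log(n+1)$. Let $\mathcal E_m$ be the event that at most $m$ of them have modulus greater than $r$. Then $\Pr(\mathcal E_m)\ge1/2$ for some $m=O(\log N)$.

On $\mathcal E_m\setminus\mathcal E_{m-1}$, remove an outlying eigenvalue or conjugate pair. The remaining matrix $A'$ has at most $m-1$ outliers. Bound the probability of this event by (5).

The Jacobian $J^\beta$ is the modulus of a polynomial of degree $O(N)$ in at most four real variables. Hence
$$J(Z,A')^\beta\le(C+C\|Z\|)^{CN}\int_{\|Z'\|\le1/2}J(Z',A')^\beta\,dZ' .$$
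Moreover,
$$\int(C+C\|Z\|)^{CN}\gamma(QZ-B_jQ)\,dZ\le e^{O(N)}\inf_{\|Z'\|\le1/2}\gamma(QZ'-B_jQ).$$
Now read (5) backwards, with $Z'$ in place of $Z$. The matrices counted belong to $\mathcal E_{m-1}$, and each is counted at most $N^2$ times. So $\Pr(\mathcal E_m)\le e^{O(N)}\Pr(\mathcal E_{m-1})$, and we iterate. ∎

Fix a regular $B$ and take $\tilde B=B$. Let $k=2m^2$ be the smallest integer of this form with $k\ge2N\varepsilon(1+\kappa)$. Put $R_1=R-\varepsilon^2/3$.

Divide the roots of $\lambda^k=-R_1^k$ into $m$ batches of $2m$ points, each invariant under conjugation and under rotation by $2\pi/m$. We remove the roots batch by batch.

- If $\beta=2$, a step has $d=1$ and $Z=\lambda$.
- If $\beta=1$, a step has $d=2$, and $Z$ is the real matrix of multiplication by $\lambda$. This removes both $\lambda$ and $\bar\lambda$.

In both cases $Z$ is normal. At each step we draw $\Phi=QP$ as in Section 4.1, and this defines $B_{j+d}$. We label the data of the step by the current codimension $j$.

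*Control of the compressions.* We claim that, with probability tending to one, for all $j\le k$,
$$\|(z-B_j)^{-1}\|\le t^{-5}\qquad(|z|^2\ge1-t/2),\tag{23}$$
$$T_z(B)-T_z(B_j)=j/t^2+\tilde O(N\varepsilon\kappa^2)\qquad(z\in\mathcal A_R).\tag{24}$$

Suppose that these hold at step $j$. By (4) and (12), for $z\in\mathcal A_R$,
$$\operatorname{tr}|z-B_j|^{-2}=t^{-1}+a_jt^{-2}+\tilde O(\varepsilon\kappa^2),\qquad\operatorname{tr}|z-B_j|^{-4}=t^{-4}+\tilde O(\varepsilon).\tag{25}$$
Since $a_j\ge-3\varepsilon\kappa$, it follows that
$$t\operatorname{tr}(|z-B_j|^2+\eta_j^2)^{-1}=1+\tilde O(\varepsilon\kappa).$$
Diagonalising $Z$, we get $\mathbb E\Phi^*\Phi=I+\tilde O(\varepsilon\kappa)$. The covariance of $\Phi$ is $\tilde O(1/N)$.

Write $g(\Phi)\propto\exp(-\frac12\mathfrak q(\Phi,\Phi))$, where $\mathfrak q$ is a real symmetric bilinear form. For Hermitian $S$ we have $\mathbb E\,\mathfrak q(\Phi,\Phi S)=\beta n\operatorname{Tr}S$. Call the step *good* if the hypotheses of Lemma 2 hold and
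$$\|P-I\|=\tilde O(\varepsilon\kappa),\qquad|\mathfrak q(\Phi,\Phi S)-\beta n\operatorname{Tr}S|\le N\varepsilon^2\|S\|\quad\text{for all Hermitian }S.\tag{26}$$
By Gaussian concentration and (7), the step is good with conditional probability at least $1-e^{-c_\varepsilon N}$.

Stop the process at the first bad step or the first failure of (23)–(24). The Poisson kernels of a complete batch sum to $2m(1+o(1))$, uniformly in $z$. So (13) shows that good steps preserve (24), with a constant independent of $j$.

To preserve (23), let $\mathbf U$ be the isometry formed by all the $Q$'s drawn so far. Fix $z$ with $|z|^2=1-t/2$, and fix unit vectors $v,v'\in\mathbb C^k$, split into blocks $v_l,v'_l$. The sum
$$\sum_l\Big(\sum_{i<l}Q_iv_i\Big)^*G_z\Phi_lv'_l,$$
taken up to the stopping time, is a martingale with conditionally Gaussian increments. Their variances sum to $\tilde O(1/N)$.

A union bound over a net of $e^{Ck}$ pairs $(v,v')$ and a net in $z$ shows that the block matrix $(1_{i<l}Q_i^*G_z\Phi_l)$ has norm $\tilde O(\sqrt\varepsilon)$, with probability tending to one. The same holds with $G_z^*$ in place of $G_z$. Using (14) for the diagonal blocks, we obtain after any run of good steps
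$$\Big\|z\,\mathbf U^*G_z\mathbf U-\bigoplus_l z(z-sZ_l)^{-1}\Big\|=\tilde O(\delta^{1/2}).$$
By the maximum principle, this extends to all $|z|^2\ge1-t/2$. Thus $(z\mathbf U^*G_z\mathbf U)^{-1}$ has norm at most $3$. Formula (18), with $\mathbf U$ in place of $Q$, and (R1) give (23).

So, with probability tending to one, the process is never stopped. This proves the claim.

*The weight of a good step.* Put $S=P^{-1}-I$, so that $Q=\Phi+\Phi S$. By (26),
$$\tfrac12\mathfrak q(Q,Q)=\tfrac12\mathfrak q(\Phi,\Phi)-\beta n\log\det P+\tilde O(N\varepsilon^2\kappa^2).$$
By (8), for every $f\ge0$,
$$\int g(Q)f(Q)\,dQ\ge e^{-\tilde O(N\varepsilon^2\kappa^2)}\,\mathbb E[f(Q);\ \text{the step is good}].\tag{27}$$
By (25), the prefactor in (6) equals
$$\exp\Big(-\frac{\beta d}4N(a_j)_+^2+\tilde O(N\varepsilon^2\kappa^2)\Big)\prod_{\lambda\in\operatorname{spec}Z}|\det(\lambda-B_j)|^{-\beta}.\tag{28}$$

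We next multiply the determinants in (28) over all steps. If $B_j$ is held fixed during a batch, then
$$\prod_\lambda|\det(\lambda-B_j)|=(1+o(1))R_1^{2m(N-j)},$$
by the rotation symmetry of the batch and $\varrho(B_j)^2\le1-t/2$. A removal multiplies $\det(\lambda-B_j)$ by $\det Q^*(\lambda-B_j)^{-1}Q$, which is $\tilde O(1)$. Hence the product of all the determinants is at most
$$R_1^{kN-k^2/2}\,e^{O_\varepsilon(m^3)}.\tag{29}$$
Note that $m^3=O(N^{3/2})$.

*The remaining eigenvalues.* Since $a_k\le-2\varepsilon\kappa$, (25) gives $t\operatorname{tr}|z-B_k|^{-2}\le1$ on $|z|=R-\varepsilon^2$. By Lemma 4, the final matrix $A_k=B_k+W$ satisfies
$$\varrho(A_k)\le R-\tfrac23\varepsilon^2$$
with probability at least $e^{-O(N\log N)}$.

On this event, the product of all the Jacobians $J$ is the Vandermonde product of the $k$ roots times $|\det(R_1^k+A_k^k)|$. In the real case the factors $|\lambda-\bar\lambda|\le2$ are omitted. In both cases the product is at least
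$$R_1^{k^2/2+k(N-k)}\,e^{-O(N)}.\tag{30}$$
The powers of $R_1$ in (29) and (30) are equal, and they cancel.

*Conclusion.* Iterate (5), with each $Z$ restricted to a ball of radius $N^{-10}$ around its prescribed value. All removed eigenvalues then lie in $|z|\le R$. Moving the $Z$'s within these balls changes the integrand by a bounded factor. The volumes of the balls, the constants $c_d$, and the number $N^k$ of possible flags of invariant subspaces contribute $e^{O(N\log N)}$.

Combining (27)–(30), we find
$$\log\Pr\{\varrho(B+W)\le R\mid B\}\ge-\frac{\beta N}4\sum_{j<k}(a_j)_+^2-\tilde O(N^2\varepsilon^3\kappa^2)-o(N^2).$$
The first term is $-\frac{2\beta}3N^2\varepsilon^3+O(N)$. Since $B$ is regular with probability tending to one, this gives the required upper bound on $F^+$ and completes the proof of (i). ∎

## 5. An example: diluted signs with Gaussian noise

The following example shows that the universality in (3) does not extend to the whole pushed phase. Let $\beta=2$, and let $\xi$ be $0$ with probability $19/20$ and $\pm\sqrt{20}$ with probability $1/40$ each. Put
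$$x=\sqrt{4/5}\,\xi+\sqrt{1/5}\,\mathsf g .$$
Assumptions A hold, so $F^\pm(R)\sim\frac43(1-R)^3$ as $R\uparrow1$, exactly as in (2).

With probability $(19/20)^{N^2}$ all the $\xi_{ab}$ vanish. On this event the spectral radius tends to $1/\sqrt5<1/2$. Therefore
$$F^+(1/2)\le\log(20/19)<0.06,\qquad\text{whereas}\qquad F_{\rm GinUE}(1/2)>0.17 .$$
The two ensembles have different large deviation functions and the same critical behaviour. This is the situation envisaged in [4].

## 6. Conclusions

The third-order transition of the planar Coulomb gas, together with its amplitude, persists for matrices whose eigenvalues have no Coulomb gas description. In the proof, the cubic law has a simple origin. Each removed eigenvalue reduces the excess $a_j$ of the squared spectral radius by $1/N$, and it costs $\beta Na_j^2/4$. The size of the Gaussian component cancels from both quantities.

Three questions remain open.

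1. Does (3) hold for discrete entries, such as pure signs, or for compactly supported densities? Our argument needs Gaussian noise, either present in the entries or recovered from the smoothness of their law.
2. Does $F^+=F^-$ hold in a left neighbourhood of $R=1$, and at which order does the entry law first appear?
3. Does the cubic asymptotics hold throughout the range $N^{-1/2}\ll\varepsilon\ll1$? This would connect (3) with the Gumbel regime of [10].
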